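\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\proba}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Isoperimetry for log-concave probability measures\\ with prescribed marginal tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the isoperimetric function of an arbitrary log-concave probability measure on $\R^n$ from below, using linear functionals only. When the one-dimensional marginals have tails at most $2e^{-t^\alpha}$, we obtain the optimal profile $c\,a\log^{1-1/\alpha}(1/a)$ with a universal constant $c$. This holds at every volume $a\le 1/2$ if $\alpha\ge2$, and as soon as $\log(1/a)\ge(\log en)^{\alpha/(2-\alpha)}$ if $1\le\alpha<2$. No symmetry is assumed.
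\end{abstract}

\section{Introduction}

In \cite{Huet}, Huet considers the measures $\mu_{n,\phi}$ on $\R^n$ with density proportional to $e^{-\phi(|x|)}$. She shows that their isoperimetry improves on Cheeger's inequality when $\phi$ grows faster than linearly. The model profile, known for products from the work of Barthe, Cattiaux and Roberto \cite{BCR}, is
\[
L_\phi(a)=\frac{a\log\frac1a}{\phi^{-1}\left(\log\frac1a\right)}.
\]
Her starting point was Bobkov's proof \cite{Bobkov} of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS} for spherically symmetric measures. That conjecture is now a theorem for all log-concave measures \cite{BKL,SZ,BK}. It is therefore natural to ask whether the improvement also holds without symmetry, under a condition on the marginals alone.

We first fix the notation. Throughout, $\mu$ is a centered probability measure on $\R^n$ with a log-concave density, and $X$ has law $\mu$. The letters $c$ and $C$ stand for positive universal constants. The isoperimetric function $\Is_\mu(a)$ is the infimum, over Borel sets $A$ of measure $a$, of
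\[
\liminf_{\varepsilon\to0^+}\frac{\mu\{d(\cdot,A)\le\varepsilon\}-\mu(A)}{\varepsilon}.
\]
We write $\bar a=\min(a,1-a)$. For $p\ge1$, the fluctuations of linear and of Lipschitz functions are measured by
\[
\sigma_p=\sup_{\theta\in\sphere^{n-1}}\|\scal X\theta\|_p,
\qquad
\ell_p=\sup_{f\ 1\text{-Lipschitz}}\|f(X)-\E f(X)\|_p .
\]
Clearly $\sigma_p\le\ell_p$. The general form of the question is whether
\begin{equation}\label{eq:conj}
\ell_p\le C\sigma_p\qquad\text{for all }p\ge1 .
\end{equation}
For $p=2$ this is equivalent to the KLS theorem \cite{MilmanRole}. For symmetric measures it would follow from the concentration conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}. Bizeul \cite{Bizeul} raises the corresponding question for marginals with tails $e^{-t^\alpha}$, $1<\alpha\le2$, and obtains bounds that lose a power of $n$. The case $\alpha=2$ was recently settled.

\begin{theorem}[OpenAI \cite{OpenAI}]\label{thm:openai}
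There is a universal constant $C_*$ with the following property. If $\nu$ is a centered probability measure with a log-concave density and $\int e^{\scal x\theta^2/\beta^2}d\nu\le2$ for all $\theta\in\sphere^{n-1}$, then
\begin{equation}\label{eq:lsi}
\Ent_\nu(f^2)\le\kappa\int|\nabla f|^2\,d\nu,\qquad f\in\mathcal C_c^\infty(\R^n),
\end{equation}
with $\kappa=C_*\beta^2$.
\end{theorem}

This says nothing about marginals heavier than Gaussian, and it gives only the Gaussian profile for lighter ones. We will also use the following comparison of weak and strong moments, which extends Paouris' inequality \cite{Paouris} to all norms.

\begin{theorem}[H.~Zhang \cite{Zhang}]\label{thm:zhang}
For every log-concave vector $X$, every seminorm $N$ and every $p\ge1$,
\[
\|N(X)\|_p\le\E N(X)+(2+2e)\sup\big\{\|u(X)\|_p:\ u\text{ linear},\ |u|\le N\big\}.
\]
\end{theorem}

Both results are recent preprints, and our theorems rely on them. Our aim is to reach the tails that are neither exponential nor Gaussian, with no loss in the constant. For power tails the result is the following.

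\begin{theorem}\label{thm:alpha}
There is a universal $c>0$ with the following property. Let $\alpha\ge1$, and assume that $\proba\{|\scal X\theta|\ge t\}\le2e^{-t^\alpha}$ for all $\theta\in\sphere^{n-1}$ and $t\ge0$. Then
\[
\Is_\mu(a)\ge c\,\bar a\left(\log\frac1{\bar a}\right)^{1-\frac1\alpha}
\]
\begin{enumerate}[i)]
\item for every $a\in(0,1)$, if $\alpha\ge2$;
\item whenever $\log\frac1{\bar a}\ge(\log en)^{\frac{\alpha}{2-\alpha}}$, if $1\le\alpha<2$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:phi} gives the same statement for the profiles $L_\phi$. Both follow from an inequality valid for every log-concave measure. Besides $\sigma_p$, it involves the expected maxima of linear functionals:
\[
m_q=\sup\Big\{\E\max_{\theta\in T}|\scal X\theta|:\ T\subset\sphere^{n-1},\ 1\le\#T\le e^q\Big\},
\qquad
\gamma_p=\sup_{q\ge p}\frac{m_q}{\sqrt q}.
\]
Heavy tails that occur only on rare events affect $\sigma_p$ much more than $\gamma_p$. Set
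\[
s_p=\sigma_p+\sqrt p\,\gamma_p .
\]

\begin{theorem}\label{thm:main}
For every $n$, every $\mu$ and every $p\ge1$, we have $\ell_p\le Cs_p$. For every $a\in(0,1)$,
\[
\Is_\mu(a)\ge c\,\frac{\bar a\log\frac1{\bar a}}{s_p},\qquad\text{where }p=\max\Big(1,\log\frac1{\bar a}\Big).
\]
In particular,
\begin{equation}\label{eq:two}
\ell_p\le C\sqrt p\,\sup_{q\ge p}\frac{\sigma_q}{\sqrt q}
\qquad\text{and}\qquad
\ell_p\le C\Big(\sigma_p+\sigma_2\sqrt{p\log en}\Big).
\end{equation}
\end{theorem}

So \eqref{eq:conj} holds at the scale $p$ in two opposite situations. In the first, the moments grow at most like Gaussian ones beyond $p$, whatever they do before. In the second, they already exceed the Gaussian moments by a factor $\sqrt{\log en}$ at $p$. The second bound in \eqref{eq:two} should be compared with Bizeul's concentration estimate (see \cite{Bizeul}). Combined with the KLS theorem, that estimate gives $\ell_p\le C\sigma_2(p+\sqrt{p\log en})$. We replace the worst-case term $p\,\sigma_2$ by the actual moment $\sigma_p$.

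Theorem \ref{thm:main} is a consequence of the following structural result, which is sharp for each $\mu$ and each $p$.

\begin{theorem}\label{thm:structure}
For every $\mu$ and every $p\ge1$, there is a log-concave probability measure $\nu$ that satisfies \eqref{eq:lsi} with $\kappa\le Cs_p^2/p$ and such that, for all Borel sets $A$,
\begin{equation}\label{eq:dom}
\mu(A)\ge e^{-p}\quad\Longrightarrow\quad\nu(A)\ge e^{-8p}.
\end{equation}
Conversely, if a probability measure $\nu$ satisfies \eqref{eq:lsi} and \eqref{eq:dom}, then $\kappa\ge cs_p^2/p$.
\end{theorem}

We do not prove \eqref{eq:conj} in full. In Theorem \ref{thm:alpha}, the range $1<\alpha<2$, $\log(1/\bar a)<(\log en)^{\alpha/(2-\alpha)}$ is left open. For $\alpha=1$ the KLS theorem covers all volumes.

\medskip

Section \ref{sec:hyp} contains the hypotheses on $\phi$ and the estimates of $s_p$. In Section \ref{sec:cut}, a cut-off argument removes a set of measure $e^{-2p}$ and leaves marginals with Gaussian tails beyond the level $p$. In Section \ref{sec:func}, an exponential tilt makes these marginals subgaussian at all levels, so that Theorem \ref{thm:openai} applies. The isoperimetric inequalities are derived in Section \ref{sec:isop}. Optimality and the spherically symmetric case are treated in Section \ref{sec:opt}.

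\section{Hypotheses on $\phi$ and estimates of $s_p$}\label{sec:hyp}

We keep the labels of \cite{Huet} for the conditions on $\phi$, but we need no smoothness.
\begin{description}
\item[(H0)] $\phi:\R^+\to\R^+$ is convex and increasing, with $\phi(0)=0$.
\item[(H2)] $\phi$ satisfies (H0) and $x\mapsto\phi(x)/x^2$ is non-decreasing.
\item[(T$_\phi$)] $\proba\{|\scal X\theta|\ge t\}\le2e^{-\phi(t)}$ for all $\theta\in\sphere^{n-1}$ and $t\ge0$.
\end{description}
Under (H0), $\phi^{-1}$ is concave and vanishes at $0$. Hence
\begin{equation}\label{eq:concave}
\phi^{-1}(u)\le\max(1,u/v)\,\phi^{-1}(v),\qquad u\ge0,\ v>0 .
\end{equation}
Under (H2), the function $u\mapsto\phi^{-1}(u)/\sqrt u$ is non-increasing. We denote by $\mathcal E$ a standard exponential variable, and recall that $\|\mathcal E\|_p\le p$ for $p\ge1$.

We use two classical consequences of Borell's lemma (see \cite[Section 2.4]{BGVV}). Let $Y$ be a log-concave vector, $N$ a seminorm, and $q\ge p\ge1$. First, for a universal $c_0\ge1$,
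\begin{equation}\label{eq:borell1}
\|N(Y)\|_q\le c_0\frac qp\|N(Y)\|_p .
\end{equation}
Second,
\begin{equation}\label{eq:borell2}
\proba\{N(Y)>r\}\le e^{-p}\quad\Longrightarrow\quad\|N(Y)\|_p\le5r .
\end{equation}
Indeed, the lemma gives $\proba\{N(Y)>tr\}\le(e^p-1)^{-(t+1)/2}\le e^{-pt/4}$ for $t\ge1$. Thus $N(Y)$ is stochastically dominated by $r(1+4\mathcal E/p)$.

Eldan and Lehec \cite{EL} proved the next inequality with an additional factor $\tau_n$. Here $\tau_n$ is the supremum of $\|\E\,\scal Y\theta\,Y\otimes Y\|_{HS}$ over isotropic log-concave vectors $Y$ in $\R^n$ and unit vectors $\theta$. Letwin \cite{Letwin} showed that $\tau_n^2\le8$.

\begin{theorem}[Eldan--Lehec \cite{EL}, Letwin \cite{Letwin}]\label{thm:EL}
Let $Y$ be an isotropic log-concave vector and $G$ a standard Gaussian vector in $\R^n$. For every seminorm $N$,
\[
\E N(Y)\le C\sqrt{\log en}\ \E N(G).
\]
\end{theorem}

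\begin{lemma}\label{lem:sp}
Let $q\ge p\ge1$.
\begin{enumerate}[i)]
\item $s_q\le c_0\frac qp\,s_p$.
\item $m_q\le e\,\sigma_q$.
\item $m_q\le C\sigma_2\sqrt{q\log en}$. In particular $\gamma_p$ is finite.
\item Under (H0) and (T$_\phi$), $\sigma_p\le3\phi^{-1}(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from \eqref{eq:borell1} and from $\gamma_q\le\gamma_p$.

Let $\#T\le e^q$. Then $\E\max_{T}|\scal X\theta|\le(\#T\,\sigma_q^q)^{1/q}\le e\sigma_q$, which is ii).

For iii), write $X=\Sigma^{1/2}Y$ with $Y$ isotropic, and apply Theorem \ref{thm:EL} to $N(y)=\max_T|\scal{y}{\Sigma^{1/2}\theta}|$. Since $|\Sigma^{1/2}\theta|\le\sigma_2$, we have $\E N(G)\le\sigma_2\sqrt{2\log(2\#T)}\le2\sigma_2\sqrt q$.

Under (T$_\phi$), the variable $|\scal X\theta|$ is stochastically dominated by $\phi^{-1}(\mathcal E+\log2)$. By \eqref{eq:concave}, this is at most $\phi^{-1}(p)\big(1+(\mathcal E+\log2)/p\big)$. Taking $L^p$ norms gives iv).
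\end{proof}

\section{Cut-off argument}\label{sec:cut}

For spherically symmetric measures, Huet, following Sodin, discards the points of large norm. Here there is no distinguished radial variable, so the sets to discard are chosen one at a time. The key observation is that a family of disjoint sets of measure larger than $e^{-q}$ has fewer than $e^q$ members. This is why the expected maxima $m_q$ appear.

\begin{proposition}\label{prop:cut}
Let $p\ge1$. There are a closed convex set $K$ with $\mu(K)\ge1-e^{-2p}$ and a number $0<b\le Cs_p/\sqrt p$ such that the conditional measure $\mu_K=\mu(\cdot\,|K)$ satisfies
\begin{equation}\label{eq:defect}
\log\int e^{\scal zx}\,d\mu_K(x)\le p+\frac{b^2|z|^2}2,\qquad z\in\R^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $C_1=(2+2e)c_0$. For $j\ge0$, set
\[
p_j=2^jp,\qquad q_j=4^jp,\qquad r_j=e^3C_1\,2^js_p,\qquad
S_j(\theta)=\{x:|\scal x\theta|>r_j\}.
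\]

\emph{Construction of $K$.} Fix $j$. Choose unit vectors $\theta_1,\theta_2,\dots$ successively, for as long as this is possible, so that
\[
\mu\Big(S_j(\theta_i)\setminus\bigcup_{k<i}S_j(\theta_k)\Big)>e^{-q_j}.
\]
The sets in this display are disjoint. The procedure therefore stops, and produces a possibly empty set $T_j$ with $\#T_j\le e^{q_j}$. Let
\[
K_j=\R^n\setminus\bigcup_{\theta\in T_j}S_j(\theta),\qquad K=\bigcap_{j\ge0}K_j .
\]
These sets are closed and convex. Since the procedure has stopped,
\begin{equation}\label{eq:stop}
\mu\big(K\cap S_j(\theta)\big)\le\mu\big(K_j\cap S_j(\theta)\big)\le e^{-q_j}
\qquad\text{for all }\theta\in\sphere^{n-1},\ j\ge0 .
\end{equation}

\emph{The measure of $K$.} If $T_j$ is empty, then $K_j=\R^n$. Otherwise let $N_j(x)=\max_{\theta\in T_j}|\scal x\theta|$. We have $\E N_j(X)\le m_{q_j}\le2^j\sqrt p\,\gamma_p$. Since $N_j\le|\cdot|$, a linear form dominated by $N_j$ has Euclidean norm at most $1$. Theorem \ref{thm:zhang} and \eqref{eq:borell1} then give
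\[
\|N_j(X)\|_{p_j}\le2^j\sqrt p\,\gamma_p+(2+2e)\sigma_{p_j}\le C_1\,2^js_p=e^{-3}r_j .
\]
By Markov's inequality, $\mu(\R^n\setminus K_j)\le e^{-3p_j}$. Summing over $j$,
\[
\mu(\R^n\setminus K)\le\sum_{k\ge1}e^{-3kp}\le2e^{-3p}\le e^{-2p}.
\]

\emph{The marginals of $\mu_K$.} Set $b=2r_0/\sqrt p$ and fix $\theta\in\sphere^{n-1}$. For $t\ge r_0$, pick $j$ with $r_j\le t<2r_j$. Then $t^2/b^2\le q_j$, so \eqref{eq:stop} yields
\[
\mu\big(K\cap\{|\scal x\theta|>t\}\big)\le e^{-t^2/b^2}.
\]
We integrate this bound, and use the trivial bound $1$ for $t\le r_0$:
\[
\int_Ke^{\scal x\theta^2/2b^2}\,d\mu
\le e^{r_0^2/2b^2}+\int_{r_0}^\infty\frac t{b^2}e^{-t^2/2b^2}\,dt
\le e^{p/8}+1 .
\]
As $\mu(K)\ge1-e^{-2}$ and $2/(1-e^{-2})<e^{7/8}$, it follows that $\int e^{\scal x\theta^2/2b^2}d\mu_K\le e^p$. Finally, for $z=|z|\theta$,
\[
\scal zx\le\frac{b^2|z|^2}2+\frac{\scal x\theta^2}{2b^2},
\]
which gives \eqref{eq:defect}.
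\end{proof}

\section{Getting a logarithmic Sobolev inequality}\label{sec:func}

Because of the additive term $p$ in \eqref{eq:defect}, the measure $\mu_K$ need not be subgaussian at the scale $b$. Its variance may be of order $pb^2$ in some directions. We remove this term by an exponential tilt, taken at a point where a paraboloid touches the logarithmic Laplace transform from above. The idea of improving a log-concave measure by a well-chosen tilt goes back to Klartag \cite{Klartag}, who selects the tilt by a volume argument.

\begin{lemma}\label{lem:tilt}
Let $\eta$ be a probability measure on $\R^n$, and let $p,b>0$. Assume that $\Lambda(z)=\log\int e^{\scal zx}d\eta$ satisfies $\Lambda(z)\le p+b^2|z|^2/2$ for all $z$. Then there is $z_0\in\R^n$ such that the probability measure $d\nu=e^{\scal{z_0}x-\Lambda(z_0)}d\eta$, with barycenter $y$, has the following properties.
\begin{enumerate}[i)]
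\item For all $\theta\in\sphere^{n-1}$, $\int e^{\scal{x-y}\theta^2/8b^2}\,d\nu\le\sqrt2$.
\item For all Borel sets $A$, $\nu(A)\ge e^{-4p}\eta(A)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Lambda$ is finite everywhere, hence smooth. The function $\Lambda(z)-b^2|z|^2$ vanishes at $0$ and is at most $p-b^2|z|^2/2$. It therefore attains its maximum at some point $z_0$, and $b^2|z_0|^2\le2p$. At this point, $y=\nabla\Lambda(z_0)=2b^2z_0$. By maximality, for every $w\in\R^n$,
\begin{align*}
\log\int e^{\scal w{x-y}}\,d\nu
&=\Lambda(z_0+w)-\Lambda(z_0)-2b^2\scal{z_0}w\\
&\le b^2|z_0+w|^2-b^2|z_0|^2-2b^2\scal{z_0}w=b^2|w|^2 .
\end{align*}
Let $g$ be a standard real Gaussian variable. Taking $w=g\theta/2b$ and averaging over $g$, we get
\[
\int e^{\scal{x-y}\theta^2/8b^2}\,d\nu=\E\int e^{g\scal{x-y}\theta/2b}\,d\nu\le\E\,e^{g^2/4}=\sqrt2 .
\]
This is i). For ii), note that $\Lambda(\pm z_0)\le p+b^2|z_0|^2/2\le2p$. With $h=d\nu/d\eta$, the Cauchy--Schwarz inequality gives
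\[
\eta(A)^2\le\int_Ah\,d\eta\int\frac{d\eta}h=\nu(A)\,e^{\Lambda(z_0)+\Lambda(-z_0)}\le e^{4p}\nu(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:structure}]
Take $K$ and $b$ from Proposition \ref{prop:cut}, and apply Lemma \ref{lem:tilt} to $\eta=\mu_K$. Since $K$ is convex, the resulting measure $\nu$ has a log-concave density. By i) and Theorem \ref{thm:openai}, applied to the centered translate of $\nu$, inequality \eqref{eq:lsi} holds with $\kappa=8C_*b^2\le Cs_p^2/p$.

If $\mu(A)\ge e^{-p}$, then $\mu_K(A)\ge e^{-p}-e^{-2p}\ge e^{-2p}$. By ii), $\nu(A)\ge e^{-8p}$.
\end{proof}

The converse part is proved in Section \ref{sec:opt}.

\section{Isoperimetry for $\mu$}\label{sec:isop}

By Herbst's argument (see \cite{Ledoux}), inequality \eqref{eq:lsi} implies that, for every $1$-Lipschitz function $f$ and every $t\in\R$,
\begin{equation}\label{eq:herbst}
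\int e^{t(f-\int fd\nu)}\,d\nu\le e^{\kappa t^2/4}.
\end{equation}
Hence $\nu\{|f-\int fd\nu|>3\sqrt{\kappa p}\}\le2e^{-9p}<e^{-8p}$. If $\nu$ also satisfies \eqref{eq:dom}, we conclude that
\begin{equation}\label{eq:transfer}
\mu\Big\{\Big|f-\int f\,d\nu\Big|>3\sqrt{\kappa p}\Big\}<e^{-p}.
\end{equation}

\begin{proposition}\label{prop:conc}
There is a universal $C_2$ such that, for every $1$-Lipschitz function $f$ with $\mu$-median $M$ and all $q\ge p\ge1$,
\[
\mu\Big\{|f-M|>C_2\,s_p\,\frac qp\Big\}\le e^{-q}.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be given by Theorem \ref{thm:structure} at the level $q$. Then \eqref{eq:transfer} reads $\mu\{|f-\int fd\nu|>Cs_q\}<e^{-q}$. As $e^{-q}<\frac12$, this forces $|M-\int fd\nu|\le Cs_q$. Thus $\mu\{|f-M|>2Cs_q\}<e^{-q}$, and Lemma \ref{lem:sp} i) finishes the proof.
\end{proof}

To pass from concentration to isoperimetry, we use the following theorem.

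\begin{theorem}[E.~Milman \cite{MilmanDuke}]\label{thm:milman}
Let $\mu$ have a log-concave density, and let $\psi:\R^+\to\R$ be continuous, increasing and unbounded, with $\psi(0)\le0$. Assume that $\mu\{d(\cdot,A)\ge r\}\le e^{-\psi(r)}$ whenever $\mu(A)\ge\frac12$ and $r>0$. Set $\Gamma(x)=x/\psi^{-1}(x)$. Then, for all $a\in(0,1)$,
\[
\Is_\mu(a)\ge c\,\min\Big(\bar a\,\Gamma\Big(\log\frac1{\bar a}\Big),\ \frac14\Gamma(\log4)\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:conc}, the variable $|f(X)-M|$ is stochastically dominated by $C_2s_p(1+\mathcal E/p)$. Therefore $\|f(X)-M\|_p\le2C_2s_p$, and $\ell_p\le4C_2s_p$. The bounds \eqref{eq:two} then follow from Lemma \ref{lem:sp} ii) and iii).

Now fix $a$, and let $x=\log(1/\bar a)$ and $p=\max(1,x)$. If $\mu(A)\ge\frac12$, then $0$ is a median of $d(\cdot,A)$. By Proposition \ref{prop:conc}, the hypothesis of Theorem \ref{thm:milman} holds with
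\[
\psi(r)=p\Big(\frac r{C_2s_p}-1\Big).
\]
(For $r\le C_2s_p$ there is nothing to check.) Here $\psi^{-1}(u)=C_2s_p(1+u/p)$, so that
\[
\Gamma(x)\ge\frac x{2C_2s_p},\qquad\Gamma(\log4)\ge\frac1{3C_2s_p}.
\]
Since $\bar ax\le1$, both terms of the minimum are at least $c\,\bar ax/s_p$.
\end{proof}

We can now state the result for general tails.

\begin{theorem}\label{thm:phi}
Assume (H0) and (T$_\phi$). Then $\Is_\mu(a)\ge cL_\phi(\bar a)$, with $c$ universal,
\begin{enumerate}[i)]
\item for every $a\in(0,1)$, if $\phi$ satisfies (H2);
\item in all cases, for every $a$ such that $x=\log\frac1{\bar a}$ satisfies $\phi^{-1}(x)\ge\phi^{-1}(1)\sqrt{x\log en}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=\log(1/\bar a)\ge\log2$ and $p=\max(1,x)\le2x$. By \eqref{eq:concave}, $\phi^{-1}(p)\le2\phi^{-1}(x)$. In view of Theorem \ref{thm:main}, it is enough to show that $s_p\le C\phi^{-1}(p)$. We already know from Lemma \ref{lem:sp} iv) that $\sigma_p\le3\phi^{-1}(p)$.

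In case i), Lemma \ref{lem:sp} ii) and iv) give
\[
\sqrt p\,\gamma_p\le3e\sqrt p\,\sup_{q\ge p}\frac{\phi^{-1}(q)}{\sqrt q}=3e\,\phi^{-1}(p).
\]
In case ii), we have $\sigma_2\le3\phi^{-1}(2)\le6\phi^{-1}(1)$. Lemma \ref{lem:sp} iii) gives
\[
\sqrt p\,\gamma_p\le C\phi^{-1}(1)\sqrt{2x\log en}\le C\sqrt2\,\phi^{-1}(p).\qedhere
\]
\end{proof}

Theorem \ref{thm:alpha} is the case $\phi(t)=t^\alpha$. For $\alpha<2$, the condition in ii) reads $x^{\frac1\alpha-\frac12}\ge\sqrt{\log en}$, that is, $x\ge(\log en)^{\alpha/(2-\alpha)}$.

\section{Optimality and the spherically symmetric case}\label{sec:opt}

We first show that $s_p$ is the right parameter in Theorem \ref{thm:structure}.

\begin{proof}[Proof of the second part of Theorem \ref{thm:structure}]
Let $\nu$ satisfy \eqref{eq:lsi} and \eqref{eq:dom}. Let $y$ be its barycenter and $r=3\sqrt{\kappa p}$. We apply \eqref{eq:transfer} to linear functions and use \eqref{eq:borell2}. This gives $\|\scal{X-y}\theta\|_p\le5r$ for every unit vector $\theta$. As $X$ is centered, $|y|\le5r$, and so $\sigma_p\le10r$.

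Next let $q\ge p$, $\#T\le e^q$ and $N(x)=\max_{\theta\in T}|\scal x\theta|$. By \eqref{eq:herbst} and the usual bound for a maximum of subgaussian variables,
\[
\int N(x-y)\,d\nu\le\sqrt{\kappa\log(2\#T)}\le\sqrt{2\kappa q}.
\]
By \eqref{eq:transfer}, $\proba\{N(X-y)>\sqrt{2\kappa q}+r\}<e^{-p}$. Then \eqref{eq:borell2} gives
\[
\E N(X)\le5\big(\sqrt{2\kappa q}+r\big)+|y|\le C\sqrt{\kappa q}.
\]
Thus $\gamma_p\le C\sqrt\kappa$, and $s_p\le C\sqrt{\kappa p}$.
\end{proof}

The profile in Theorem \ref{thm:alpha} cannot be improved, in any dimension, by more than a factor depending only on $\alpha$. Let $\xi$ have density proportional to $e^{-|t|^\alpha}$ on $\R$, and let $U$ be an independent uniform point of the unit ball of $\R^{n-1}$. The variable $|\xi|^\alpha$ has a Gamma law of parameter $1/\alpha\le1$, so $\proba\{|\xi|\ge t\}\le e^{-t^\alpha}$. The vector $X=\frac14(\xi,U)$ satisfies $|\scal X\theta|\le\frac14(|\xi|+1)$, and hence the hypothesis of the theorem. On the other hand, the half-space $\{x_1\ge t\}$ of measure $a\le\frac12$ has boundary measure at most $C_\alpha\,a\log^{1-1/\alpha}(1/a)$, by the standard tail asymptotics of $\xi$.

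\begin{remark}
The term $\sqrt p\,\gamma_p$ is necessary in Theorem \ref{thm:structure}, but it is not always necessary in the bound for $\ell_p$. For a product of two-sided exponential laws, $\ell_p$ is of order $p$, whereas $m_{\log n}$ is of order $\log n$. Thus $s_p$ is much larger than $\ell_p$ when $p\ll\log n$. It follows that \eqref{eq:conj} cannot be proved in general by a comparison of the form \eqref{eq:dom} with a measure satisfying \eqref{eq:lsi}.
\end{remark}

Finally, we return to the measures of \cite{Huet}. For them, Theorem \ref{thm:main} gives \eqref{eq:conj} at every scale.

\begin{proposition}\label{prop:radial}
If $\mu$ is spherically symmetric, then $s_p\le C\sigma_p$ for all $p\ge1$. For every $\phi$ satisfying (H0) and every $a\in(0,1)$, with $p=\max(1,\log\frac1{\bar a})$,
\[
\Is_{\mu_{n,\phi}}(a)\ge c\,\bar a\,\frac{\sqrt{p\,(n+p)}}{\phi^{-1}(n+p)} .
\]
\end{proposition}

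\begin{proof}
Write $X=|X|\,U$, with $U$ uniform on $\sphere^{n-1}$ and independent of $|X|$. It is classical that $\|U_1\|_p$ is of order $\sqrt{p/(n+p)}$. So $\sigma_p$ is of order $\||X|\|_p\sqrt{p/(n+p)}$. Arguing for $U$ as in Lemma \ref{lem:sp} ii), we get $m_q\le C\,\E|X|\sqrt{q/(n+q)}$. Hence
\[
\sqrt p\,\gamma_p\le C\,\E|X|\sqrt{p/(n+p)}\le C\sigma_p .
\]

For $\mu_{n,\phi}$, the inequality $\phi(r)/2\ge\phi(r/2)$ and a change of variables give $\E\,e^{\phi(|X|)/2}\le2^n$. Thus $|X|$ is stochastically dominated by $\phi^{-1}(2\mathcal E+2n)$. By \eqref{eq:concave}, $\||X|\|_p\le3\phi^{-1}(n+p)$. It remains to apply Theorem \ref{thm:main}.
\end{proof}

This contains both cases of Huet's theorem. Let $g(u)=\phi^{-1}(u)/\sqrt u$, so that the bound above is $c\,\bar a\sqrt p/g(n+p)$. Under (H2), $g$ is non-increasing, and $g(n+p)\le g(n)$ gives her Gaussian profile. When $\sqrt\phi$ is concave, $g$ is non-decreasing, and
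\[
g(n+p)\le2\,g(\max(n,p))\le2\,\frac{g(n)\,g(p)}{g(1)}
\]
gives her profile $L_\phi$, with the same dependence on $n$.

\begin{thebibliography}{99}

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728, 2026.

\bibitem{BCR} F.~Barthe, P.~Cattiaux and C.~Roberto. Isoperimetry between exponential and Gaussian. \emph{Electron. J. Probab.} 12, 2007.

\bibitem{Bizeul} P.~Bizeul. On the log-Sobolev constant of log-concave vectors. arXiv:2306.12997.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

\bibitem{Bobkov} S.~G.~Bobkov. Spectral gap and concentration for some spherically symmetric probability measures. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer, 2003.

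\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou. \emph{Geometry of Isotropic Convex Bodies}. Amer. Math. Soc., 2014.

\bibitem{EL} R.~Eldan and J.~Lehec. Bounding the norm of a log-concave vector via thin-shell estimates. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{Huet} N.~Huet. Isoperimetry for spherically symmetric log-concave probability measures. arXiv:0902.0743, 2009.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{Klartag} B.~Klartag. On convex perturbations with a bounded isotropic constant. \emph{Geom. Funct. Anal.} 16, 2006.

\bibitem{LW} R.~Lata{\l}a and J.~O.~Wojtaszczyk. On the infimum convolution inequality. \emph{Studia Math.} 189, 2008.

\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.

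\bibitem{Letwin} B.~Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164, 2026.

\bibitem{MilmanRole} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177, 2009.

\bibitem{MilmanDuke} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154, 2010.

\bibitem{OpenAI} OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures. Preprint, github.com/openai/math, September 2026.

\bibitem{Paouris} G.~Paouris. Concentration of mass on convex bodies. \emph{Geom. Funct. Anal.} 16, 2006.

\bibitem{SZ} Z.~Song and X.~Zhang. An $O(1)$ bound for the KLS constant. arXiv:2610.01447, 2026.

\bibitem{Zhang} H.~Zhang. Weak and strong moments of log-concave measures. arXiv:2611.18867, 2026.

\end{thebibliography}
\end{document}
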